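\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\CCF}{C_{\mathrm{CF}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Compute-and-Forward in Large Relaying Systems: A Polylogarithmic Converse for All Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Compute-and-Forward (CF), each relay decodes a noiseless function of simultaneously transmitted messages. The standard lattice scheme is known to degenerate when there are many users, and scheduling restores only a slowly growing sum-rate. This leaves open whether better codes could deliver the multiplexing gain of a large array of relays.

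We show that they cannot. Consider $L$ users of power $P$, $M$ relays, and Gaussian fading coefficients that are constant over the codeword and unknown to the users. For arbitrary codes and arbitrary decoded functions, the sum-rate is $O(\ell^4)$, where $\ell=\lceil\log(LM(1+P))\rceil$. Thus, for $M=L$, the relay outputs can carry order $L\log L$ bits per channel use, but only polylogarithmically many can be extracted by CF. The bound persists, up to a factor $1/p$, if the users know an earlier channel matrix exactly and each entry has since changed with probability $p$. Feeding back $B$ bits about the current matrix adds $O(\ell^2\sqrt{B/p})$. In particular, no scheduling rule makes CF scale linearly. The same bounds hold for static interference channels.
\end{abstract}

\begin{IEEEkeywords}
Relay networks, Compute-and-Forward, converse, scaling laws, user scheduling, limited feedback.
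\end{IEEEkeywords}

\section{Introduction}

Compute-and-Forward (CF) \cite{NG} lets a relay decode a function of several messages directly from the superposition of their codewords. Since the function is free of noise, it can be forwarded without degradation, and a destination that collects enough functions can solve for the messages. In the scheme of Nazer and Gastpar, the users share a lattice code and each relay decodes an integer combination that approximates its channel vector. The users need no channel knowledge. One may therefore hope that $M$ relays, each with its own equation, deliver about $M$ times the rate of one.

For the lattice scheme this hope fails. Shmuel, Cohen and Gurewitz \cite{SCG} proved that, as the number of users $L$ grows, a relay's best equation involves a single user and the sum-rate tends to zero. They showed that scheduling recovers a sum-rate of order $\log\log L$ with one relay, and gave heuristics for a further factor $M$ when $M$ is small. At high signal-to-noise ratio (SNR), Niesen and Whiting \cite{NW} bounded the degrees of freedom (DoF) of the scheme by two, and Ordentlich, Erez and Nazer \cite{OEN} showed that each of its $L$ best equations has $1/L$ DoF for almost every channel.

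These are statements about one scheme, and such statements can mislead. With perfect channel knowledge at the users, a different code attains all the DoF \cite{NW}. Over time-varying channels, it is even possible to come within a constant of the multiple-antenna (MIMO) bound \cite{NNW}. Niesen and Whiting accordingly asked whether anything better than the lattice scheme exists without transmitter channel knowledge. For large systems, the question is whether the degeneration found in \cite{SCG} belongs to the lattice scheme or to CF itself.

In this work, we show that it belongs to CF itself. We keep the block-fading model of \cite{SCG}, allow arbitrary codes, and let each relay decode any function it likes, chosen with full knowledge of the channel. We prove that the total information decoded by all relays is polylogarithmic in $L$, $M$ and the power. The conclusion is robust. It survives when the users know $99\%$ of the coefficients exactly, without knowing which ones. Moreover, linear scaling in an $L\times L$ system requires $\Omega(L^2/\log^4L)$ bits of feedback, far more than any schedule can convey.

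To our knowledge, the earlier converses for arbitrary codes in this model are cut-set or genie bounds, such as those in \cite{NW,NA}, which grow at least linearly with $L$ when $M=L$. The aligned image sets method of Davoodi and Jafar \cite{DJ} does exploit channel uncertainty, but it needs fresh random coefficients along the codeword. Here the channel is drawn once and the block length then grows without bound. This is a real obstacle, since alignment remains possible over any fixed finite set of constant channels \cite{GJW}.

The proof has two ingredients. First, we show that whatever a relay's function reveals about one user can be recovered from a few artificial observations, which we call probes. A probe is a multiple of that user's codeword, buried in the signals of many other users. The multiples double from one probe to the next, as in phase estimation \cite{Kitaev}. If the other users formed a lattice, the probes would reveal the codeword digit by digit. We show that entropy inequalities can replace the lattice. Second, we use independent groups of users to show that all relays decode essentially the same low-rate part of each message. Both steps use an extremal function in the spirit of G\'acs--K\"orner common information \cite{GK} and of the information bottleneck \cite{TPB}.

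Our bound is informative when $L$ and $M$ both exceed a power of $\ell$. It does not settle the DoF question of \cite{NW}, in which $L$ and $M$ are fixed and the SNR tends to infinity.

\subsection{Paper Outline}
Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:cores} defines the decodable part of a signal and derives its properties. Section \ref{sec:probes} introduces the probes. Section \ref{sec:relays} treats all relays together and completes the proofs.

\section{System Model and Problem Statement}\label{sec:model}

\subsection{Notational Conventions}
Logarithms are to base $2$, $[L]=\{1,\dots,L\}$, and $w_S=(w_l)_{l\in S}$. Unless stated otherwise, entropy $H(\cdot)$ and mutual information $I(\cdot\,;\cdot)$ are computed over the messages and the noise, with the channel held fixed. Averaging over the channel and over other random parameters is denoted by $\E$. The symbol $\bz$, with or without indices, denotes an independent $\mathcal N(\mathbf 0,\mathbf I_n)$ vector.

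We use the following inequality, familiar from \cite{HRSV}. For any discrete $F$,
\begin{equation}\label{eq:common}
H(F|Z)\le I(X;Y|Z)+H(F|X,Z)+H(F|Y,Z).
\end{equation}
It follows from $I(F;Y|Z)\le I(X,F;Y|Z)\le I(X;Y|Z)+H(F|X,Z)$.

\subsection{System Model}
There are $L$ users and $M$ relays. The messages $w_1,\dots,w_L$ are independent and uniform on finite sets. We write $w=w_{[L]}$ and $D=H(w)$. User $l$ sends a codeword $\bx_l\in\R^n$ with $\|\bx_l\|^2\le nP$, and relay $m$ receives
\begin{equation}
\by_m=\sum_{l=1}^L h_{ml}\bx_l+\bz_m .
\end{equation}
The matrix $\bH=(h_{ml})$, with rows $\bh_m$, has i.i.d.\ $\mathcal N(0,1)$ entries. It is constant over the $n$ channel uses.

We give the users two kinds of channel knowledge. For $0<p\le1$, a \emph{$p$-refresh} of a vector or matrix is obtained by replacing each entry, independently with probability $p$, by a new $\mathcal N(0,1)$ variable.
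\begin{itemize}
\item \emph{Outdated knowledge.} The users know exactly a matrix $\hat\bH$ with i.i.d.\ $\mathcal N(0,1)$ entries, and $\bH$ is a $p$-refresh of $\hat\bH$.
\item \emph{Feedback.} A controller who sees both matrices broadcasts an index $v=\varphi(\hat\bH,\bH)$ of $B$ bits.
\end{itemize}
The codeword $\bx_l$ is an arbitrary function of $(w_l,\hat\bH,v)$. The case $p=1$, $B=0$ is the model of \cite{SCG} without scheduling. Scheduling is the special case of feedback in which $v$ names the active users.

\subsection{Compute-and-Forward with Arbitrary Functions}
Following \cite{NW}, we do not prescribe what the relays compute. Relay $m$ knows $(\hat\bH,\bH)$, selects a function $f_m$ of $w$ that may depend on both matrices, and estimates it from $\by_m$. A relay whose channel is unfavorable may select a constant function, so outage is allowed. Let $P_e$ be the probability, averaged over the channel, that some relay's estimate is wrong.

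\begin{definition}[CF sum-capacity]
A sum-rate $R$ is achievable if there is a sequence of schemes, indexed by $n$, with $D=O(n)$, $P_e\to0$ and
\[
\liminf_{n\to\infty}\frac1n\,\E\big[H(f_1,\dots,f_M)\big]\ge R .
\]
The supremum of the achievable sum-rates is denoted by $\CCF$.
\end{definition}

If the functions determine all messages, this is the ordinary sum-rate. The definition also gives credit for partial information that a destination might complete later. It includes the decoding of one or several linear equations, layered codes, and decode-and-forward.

\subsection{Problem Statement}
We ask how $\CCF$ grows with the size of the system. Throughout, let
\begin{equation}
\ell=\big\lceil\log\big(LM(1+P)\big)\big\rceil,\qquad \Gamma=2\sqrt\ell .
\end{equation}
Note that $\ell\ge1$, $LM\le2^\ell$ and $\log(1+LP)\le\ell$. The following elementary benchmarks are verified in Appendix \ref{app:bench}.

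\begin{proposition}\label{prop:bench}
For all $p$ and $B$,
\[
0.3\log(1+LP/4)\le \CCF\le\frac M2\log(1+LP).
\]
For $M=L$, the mutual information between i.i.d.\ Gaussian inputs and all relay outputs satisfies
\[
\E\Big[\tfrac12\log\det(\mathbf I+P\bH\bH^T)\Big]\ge\frac L2\log\frac{LP}{10}.
\]
\end{proposition}

The lower bound on $\CCF$ uses time division and a single relay. The problem is to determine how much the other $M-1$ relays can add.

\section{Main Results}\label{sec:main}

We first bound the sum-rate of every CF scheme and explain the structure behind the bound. We then draw the consequences for scheduling and feedback.

\subsection{Degeneration of Every CF Scheme}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all $L,M\ge1$, $P>0$, $0<p\le1$ and $B\ge0$,
\begin{equation}\label{eq:main}
\CCF\le c\left(\frac{\ell^4}{p}+\ell^2\sqrt{\frac Bp}\right).
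\end{equation}
\end{theorem}

Together with Proposition \ref{prop:bench}, this determines the scaling up to the exponent of the logarithm.

\begin{corollary}\label{cor:scaling}
Fix $P$ and $p$, let $B=0$, and let $M$ be at most polynomial in $L$. Then $\CCF=\Omega(\log L)$ and $\CCF=O(\log^4L)$.
\end{corollary}

For $M=L$, CF therefore extracts only a fraction $O(\log^3L/L)$ of the MIMO benchmark. The reason is given by the next theorem. For any codebooks, there is one low-rate part $U$ of the messages, fixed before the channel is drawn, that contains almost everything a relay can decode.

\begin{theorem}\label{thm:structure}
Fix codebooks $\bx_l=\bx_l(w_l)$ satisfying the power constraint, an integer $T\ge1$, and $0<p\le1$. There are functions $U_l$ of $w_l$ such that $U=(U_1,\dots,U_L)$ satisfies
\begin{equation}\label{eq:HU}
H(U)\le c_1\,nT\ell^3/p ,
\end{equation}
where $c_1$ is an absolute constant. Moreover, for every $\Lambda>1$ there is a function $e:\R^L\to[0,\infty)$ with the following properties.
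\begin{enumerate}
\item For every $\bh\in\R^L$ and every function $f$ of $w$, with $\by=\sum_l h_l\bx_l+\bz$,
\[
H(f|U)\le e(\bh)+\Lambda^L H(f|\by).
\]
\item $e(\bh)\le\frac n2\log(1+P\|\bh\|^2)+D/\Lambda$.
\item If $\bh$ is a $p$-refresh of any fixed vector, then
\[
\E\big[e(\bh)\,\mathbf 1\{\|\bh\|_\infty\le\Gamma\}\big]\le 2\ell nL\,2^{-T}+\kappa D/\Lambda ,
\]
where $\kappa$ depends only on $L$, $\ell$ and $T$.
\end{enumerate}
\end{theorem}

A decodable $f$ has $H(f|\by)=o(n)$. Hence the terms that involve $\Lambda$ disappear if we let $n\to\infty$ and then $\Lambda\to\infty$. The rate of $U$ grows linearly in $T$, while the information a relay can decode beyond $U$ decays exponentially in $T$. A logarithmic $T$ thus serves all relays at once.

\subsection{Scheduling and Feedback}

A choice of at most $k$ active users takes $O(k\log L)$ bits to announce, and an arbitrary subset takes $L$ bits. Theorem \ref{thm:main} therefore gives the following, even when the codebooks depend on the schedule.

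\begin{corollary}\label{cor:sched}
Fix $P$ and $p$, and let $M=L$.
\begin{enumerate}
\item With $O(\log L)$ scheduled users, as in \cite{SCG}, the sum-rate is $O(\log^4L)$.
\item With any scheduling rule, the sum-rate is $O(\sqrt L\log^2L)$.
\item A sum-rate of $\Omega(L)$ requires $B=\Omega(L^2/\log^4L)$ bits of feedback.
\end{enumerate}
\end{corollary}

The last bound is within a polylogarithmic factor of one bit for every entry of $\bH$. Next, take $f_m=w_m$ when receiver $m$ is not in outage, and $f_m$ constant otherwise.

\begin{corollary}\label{cor:ic}
Under the same channel knowledge, the expected sum throughput of the $L$-user Gaussian interference channel with constant i.i.d.\ $\mathcal N(0,1)$ gains is bounded by the right side of \eqref{eq:main} with $M=L$, for every coding scheme.
\end{corollary}

\begin{remark}[Repeated transmissions]
In \cite{SCG}, messages of rate $R$ are repeated over $N$ independently faded slots, and the relays decode in each slot separately. If the decoded functions determine $w$ with probability at least $1/2$, their expected joint entropy is at least $nLR/2$. The estimate \eqref{eq:finite} below is uniform over schemes, so it applies to each slot conditionally on the earlier channels. Hence $LR/N$ is at most twice the right side of \eqref{eq:main}.
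\end{remark}

\section{The Decodable Part of a Signal}\label{sec:cores}

We need a function that contains everything decodable from an observation. The following extremal choice provides one.

\begin{definition}[Core]
Let $W$ take finitely many values, let $O$ be an observation, and let $\lambda>1$. The \emph{$\lambda$-core of $W$ given $O$} is a function $K$ of $W$ that maximizes $H(K)-\lambda H(K|O)$.
\end{definition}

Only the partition induced by $K$ matters, so a maximizer exists. Here and below we break ties in a fixed order, which makes all choices measurable in the parameters.

\begin{lemma}\label{lem:core}
The $\lambda$-core satisfies
\begin{equation}\label{eq:core1}
H(K|O)\le \frac{H(W)}{\lambda},\qquad H(K)\le\frac{\lambda}{\lambda-1}I(W;O),
\end{equation}
and, for every function $f$ of $W$,
\begin{equation}\label{eq:core2}
H(f|K)\le\lambda H(f|K,O).
\end{equation}
\end{lemma}
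\begin{proof}
Comparing $K$ with a constant gives $H(K|O)\le H(K)/\lambda$, and hence $I(K;O)\ge(1-1/\lambda)H(K)$. This proves \eqref{eq:core1}. Comparing $K$ with the pair $(K,f)$ gives \eqref{eq:core2}.
\end{proof}

From now until the proof of Theorem \ref{thm:main}, fix the codebooks and $\Lambda>1$, and put $\eps=D/\Lambda$. We write $O(\eps)$ for a quantity bounded by $\eps$ times a constant that depends only on $L$, $\ell$ and $T$.

Given a gain vector $\bh$ and a set $S\subseteq[L]$, let $\by_S=\sum_{l\in S}h_l\bx_l$. For nonempty $S$, define
\[
K_S=\text{the $\Lambda^{|S|}$-core of $w_S$ given $\by_S+\bz$},
\]
and let $K_\emptyset$ be constant. Thus $K_S$ is what a relay could decode if only the users in $S$ were present. It depends on $\bh$ only through the gains in $S$. By \eqref{eq:core1}, and since adding noise cannot help,
\begin{equation}\label{eq:decodable}
H(K_S|\by_S+s\bz)\le\eps\qquad\text{for }0\le s\le1 .
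\end{equation}

The next lemma shows that cores combine like sums of lattice points. For lattices, its second part says that $a$, $a+s_1$ and $a+s_2$ determine $a+s_1+s_2$.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item If $S\subseteq S'$, then $H(K_{S'}|K_S,w_{S'\setminus S})\le\eps$.
\item If $A$, $S_1$ and $S_2$ are disjoint, then
\[
H(K_{A\cup S_1\cup S_2}\,|\,K_A,K_{A\cup S_1},K_{A\cup S_2})\le4\eps .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1) The claim is trivial if $S=\emptyset$ or $S=S'$. Otherwise, fix the value of $w_{S'\setminus S}$, which is independent of $(w_S,\bz)$. Then $K_{S'}$ is a function of $w_S$, so \eqref{eq:core2} applies to it. Averaging over the fixed value,
\begin{align*}
H(K_{S'}|K_S,w_{S'\setminus S})
&\le\Lambda^{|S|}H(K_{S'}|\by_S+\bz,w_{S'\setminus S})\\
&\le\Lambda^{|S|}H(K_{S'}|\by_{S'}+\bz)
\le\Lambda^{|S|-|S'|}D\le\eps .
\end{align*}

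2) Let $F=K_{A\cup S_1\cup S_2}$ and $Z=(K_A,K_{A\cup S_1},K_{A\cup S_2})$. By part 1, $H(F|w_{S_1},Z)\le\eps$ and $H(F|w_{S_2},Z)\le\eps$. Furthermore,
\begin{align*}
I(w_{S_1};w_{S_2}|Z)
&\le I(w_{S_1},K_{A\cup S_1}\,;\,w_{S_2},K_{A\cup S_2}\,|\,K_A)\\
&\le I(w_{S_1};w_{S_2}|K_A)+\sum_{r=1}^2H(K_{A\cup S_r}|K_A,w_{S_r})\le2\eps ,
\end{align*}
because $w_{S_1}$, $w_{S_2}$ and $K_A$ are independent. Now apply \eqref{eq:common}.
\end{proof}

\section{Probing a Single User}\label{sec:probes}

A relay's function can depend heavily on $w_j$ even though its output says almost nothing about $w_j$ alone. A sum of uniform messages is an example. In this section we show that such dependence is always exposed by a short list of probes. We then show that, for random gains, the probes carry little information.

\subsection{Recovering the Cores from the Probes}

Fix a user $j$ and a set $G\subseteq[L]\setminus\{j\}$. Suppose $G$ is partitioned into $3(\ell+1)$ possibly empty \emph{blocks} $S_{i,r}$, where $0\le i\le\ell$ is the \emph{level} and $r\in\{1,2,3\}$. Put
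\begin{equation}
\eta=\Gamma\,2^{1-\ell},\qquad \delta_i=(-2)^i\eta,\qquad \sigma^2=\frac1{\ell+3}.
\end{equation}
The \emph{probes} of $j$ through $G$ are
\begin{equation}\label{eq:probes}
\bo_*=\eta\bx_j+\sigma\bz_*,\qquad
\bo_{i,r}=\delta_i\bx_j+\by_{S_{i,r}}+\sigma\bz_{i,r}.
\end{equation}
We denote their collection by $\bo$. The probes do not depend on the gain $h_j$.

\begin{lemma}\label{lem:unwrap}
For every $\bh$ with $|h_j|\le\Gamma$,
\[
H(K_G|\bo)=O(\eps)\qquad\text{and}\qquad H(K_{G\cup\{j\}}|\bo)=O(\eps).
\]
\end{lemma}
\begin{proof}
Call a set $S$ \emph{resolved} if $H(K_S|\bo)=O(\eps)$. We have two rules.
\begin{itemize}
\item[(R1)] If a linear combination of probes equals $\by_S$ plus Gaussian noise of variance at most $1$, then $S$ is resolved. This is \eqref{eq:decodable}.
\item[(R2)] If $A,S_1,S_2$ are disjoint and $A$, $A\cup S_1$, $A\cup S_2$ are resolved, then $A\cup S_1\cup S_2$ is resolved. This is part 2 of Lemma \ref{lem:calculus}. With $A=\emptyset$, it shows that the union of two disjoint resolved sets is resolved.
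\end{itemize}
The number of times we apply these rules depends only on $\ell$, so the implied constants are admissible.

Fix $\mathcal I\subseteq\{0,\dots,\ell\}$. Let $E_i=\emptyset$ for $i\in\mathcal I$ and $E_i=S_{i,3}$ otherwise. Define $Q_{-1}=\emptyset$ and
\[
Q_i=Q_{i-1}\cup S_{i,1}\cup S_{i,2}\cup E_i .
\]
We claim that, for every $i$, the union of $Q_{i-1}$ with any collection of level-$i$ blocks is resolved.

For $i=0$, the difference $\bo_{0,r}-\bo_*$ is $\by_{S_{0,r}}$ plus noise of variance $2\sigma^2\le1$. So each $S_{0,r}$ is resolved, and so are their unions.

Assume the claim for some $i<\ell$. Then $Q_i$ and $Q_{i-1}\cup E_i$ are resolved. Since $2\delta_i+\delta_{i+1}=0$, the codeword $\bx_j$ cancels in
\[
\bo_{i,1}+\bo_{i,2}+\bo_{i+1,r},
\]
and the noise has variance $3\sigma^2\le1$. By (R1), $S_{i,1}\cup S_{i,2}\cup S_{i+1,r}$ is resolved. Its union with the disjoint set $Q_{i-1}\cup E_i$ is $Q_i\cup S_{i+1,r}$, which is therefore resolved for each $r$. Rule (R2) with $A=Q_i$ now resolves the union of $Q_i$ with any two level-$(i+1)$ blocks, and then with all three. This proves the claim.

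In particular, $Q_\ell=G\setminus J$ is resolved, where $J=\bigcup_{i\in\mathcal I}S_{i,3}$. Taking $\mathcal I=\emptyset$ shows that $G$ is resolved.

It remains to include user $j$. The $2^{\ell+1}$ sums $\sum_{i\in\mathcal I}(-2)^i$ are distinct, and the largest exceeds the smallest by $2^{\ell+1}-1$. They are therefore consecutive integers, and they include every integer of absolute value at most $2^{\ell-1}$. Since $|h_j|\le\eta2^{\ell-1}$, we can choose $\mathcal I$ and $|\rho|\le1$ with
\[
h_j=\sum_{i\in\mathcal I}\delta_i+\rho\eta .
\]
Then $\sum_{i\in\mathcal I}\bo_{i,3}+\rho\,\bo_*$ equals $\by_{J\cup\{j\}}$ plus noise of variance at most $(\ell+2)\sigma^2\le1$. Thus $J\cup\{j\}$ is resolved. Its union with $G\setminus J$ is $G\cup\{j\}$.
\end{proof}

Lemma \ref{lem:unwrap} assumes nothing about the code or the gains in $G$. The randomness of the channel enters only now.

\subsection{The Information Carried by the Probes}

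An \emph{assignment} partitions $[L]$ into $2T$ \emph{groups}, and each group into $3(\ell+1)$ blocks indexed as above. Let $\bh$ be a $p$-refresh of a fixed vector, and fix a user $j$. From every block, delete $j$ and all users whose gains were not redrawn. Let $G^\tau$ be what remains of group $\tau$, and let $\theta^\tau$ list its members and their gains. Let $\bo^\tau$ be the probes of $j$ through $G^\tau$.

The lists $\theta^1,\dots,\theta^{2T}$ are independent of one another and of $h_j$. Their law does not depend on the vector that was refreshed. Define the observation
\[
O_j=(\tau,\theta^\tau,\bo^\tau),
\]
where $\tau$ is uniform on $[2T]$. In information quantities involving $O_j$, both $\tau$ and $\theta^\tau$ are treated as random. For example,
\[
I(w_j;O_j)=\frac1{2T}\sum_{\tau=1}^{2T}\E\big[I(w_j;\bo^\tau)\big].
\]

\begin{lemma}\label{lem:budget}
There is an absolute constant $c_0$ and an assignment for which
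\[
\sum_{j=1}^LI(w_j;O_j)\le c_0\,nT\ell^3/p .
\]
\end{lemma}

The proof is given in Appendix \ref{app:budget}. The idea is that a user with a random gain is just one more member of a large block, and the members of a block share the capacity of a single receiver.

\section{Multiple Relays}\label{sec:relays}

We now construct the common part $U$. Each additional group of users will halve the information that a relay's function reveals about $w_j$ beyond $U_j$.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix an assignment from Lemma \ref{lem:budget}, and let $U_j$ be the $\frac43$-core of $w_j$ given $O_j$. By \eqref{eq:core1}, $H(U_j)\le4I(w_j;O_j)$. This proves \eqref{eq:HU} with $c_1=4c_0$. By \eqref{eq:core2}, every function $f$ of $w_j$ satisfies
\begin{equation}\label{eq:contract}
\frac1{2T}\sum_{\tau=1}^{2T}\E\big[I(f;\bo^\tau|U_j)\big]=I(f;O_j|U_j)\le\frac14H(f|U_j).
\end{equation}

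Define $e(\bh)=H(K_{[L]}|U)$. Property 1 follows from
\[
H(f|U)\le H(K_{[L]}|U)+H(f|K_{[L]})
\]
and \eqref{eq:core2}. Property 2 follows from $H(K_{[L]})\le I(w;\by)+\eps$ and the Gaussian capacity bound. We prove property 3 in three steps.

\emph{Step 1: adding one group.} Fix $j$ and all gains, with $|h_j|\le\Gamma$. Let $G=G^\tau$ and $\bo=\bo^\tau$ for some $\tau$, and let $A$ be disjoint from $G\cup\{j\}$. Write
\[
K=K_{A\cup\{j\}},\qquad K'=K_{A\cup G\cup\{j\}}.
\]
Since $K_G$ is a function of $w_G$, inequality \eqref{eq:common} gives
\begin{align*}
H(K'|U_j,w_A,w_G)&\le H(K'|U_j,w_A,K_G)\\
&\le I(K;\bo|U_j,w_A,K_G)+H(K'|K,K_G)+H(K'|\bo,w_A).
\end{align*}
The second term is at most $4\eps$ by part 2 of Lemma \ref{lem:calculus}. The third is at most
\[
H(K_{G\cup\{j\}}|\bo)+H(K'|K_{G\cup\{j\}},w_A),
\]
which is $O(\eps)$ by Lemma \ref{lem:unwrap} and part 1 of Lemma \ref{lem:calculus}. The first is at most
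\[
I(K;\bo,K_G|U_j,w_A)\le I(K;\bo|U_j,w_A)+H(K_G|\bo),
\]
and $H(K_G|\bo)=O(\eps)$ by Lemma \ref{lem:unwrap}. Hence
\begin{equation}\label{eq:step}
H(K'|U_j,w_{A\cup G})\le I(K;\bo|U_j,w_A)+O(\eps).
\end{equation}

\emph{Step 2: iteration.} Keep $j$ and $h_j$ fixed, with $|h_j|\le\Gamma$, and let the other gains be random. Draw $\tau_1,\dots,\tau_T$ uniformly from $[2T]$ without replacement. Put $A_0=\emptyset$, $A_t=G^{\tau_1}\cup\dots\cup G^{\tau_t}$, and
\[
a_t=\E\big[H(K_{A_t\cup\{j\}}|U_j,w_{A_t})\big].
\]
Apply \eqref{eq:step} with $A=A_{t-1}$ and $\tau=\tau_t$. Condition on $\tau_1,\dots,\tau_{t-1}$, on the corresponding lists $\theta^{\tau_s}$, and on the value of $w_A$. Then $K$ is a fixed function $f$ of $w_j$. The joint law of $(w_j,\theta^\tau,\bo^\tau)$ is unaffected by this conditioning for every unused $\tau$, and $\tau_t$ is uniform over more than $T$ unused groups. The terms in \eqref{eq:contract} are nonnegative, so their average over the unused groups is at most $\frac12H(f|U_j)$. Therefore
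\[
a_t\le\tfrac12a_{t-1}+O(\eps).
\]
Since $\log(4\ell)\le2\ell$, we have
\begin{equation}\label{eq:cap}
\tfrac12\log(1+L\Gamma^2P)\le\tfrac12\big(\ell+\log(4\ell)\big)\le2\ell .
\end{equation}
Thus $a_0\le I(w_j;h_j\bx_j+\bz)+\eps\le2\ell n+\eps$, and so $a_T\le2\ell n2^{-T}+O(\eps)$. Part 1 of Lemma \ref{lem:calculus}, with $S=A_T\cup\{j\}$ and $S'=[L]$, now gives
\begin{equation}\label{eq:oneuser}
\E\Big[H(K_{[L]}|U_j,w_{[L]\setminus\{j\}})\,\mathbf 1\{|h_j|\le\Gamma\}\Big]\le2\ell n2^{-T}+O(\eps).
\end{equation}

\emph{Step 3: summing over the users.} The messages remain independent given $U$, because each $U_j$ is a function of $w_j$ alone. By the chain rule and this independence,
\[
e(\bh)=\sum_{j=1}^LI(K_{[L]};w_j|U,w_1,\dots,w_{j-1})
\le\sum_{j=1}^LH(K_{[L]}|U_j,w_{[L]\setminus\{j\}}).
\]
Property 3 follows by summing \eqref{eq:oneuser} over $j$.
\end{proof}

Feedback lets the controller choose among $2^B$ codebooks after seeing the channel. The rows of $\bH$ are independent, so this choice can favor only a few relays.

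\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a scheme, $\Lambda>1$ and an integer $T\ge2\ell$. In this proof, the implied constants may also depend on $M$.

Each pair $(\hat\bH,v)$ determines the codebooks. Let $U^v$ and $e^v$ be given by Theorem \ref{thm:structure} for these codebooks, with the dependence on $\hat\bH$ suppressed. For fixed matrices and $v=\varphi(\hat\bH,\bH)$,
\begin{align}
H(f_1,\dots,f_M)&\le H(U^v)+\sum_{m=1}^MH(f_m|U^v)\nonumber\\
&\le c_1nT\ell^3/p+\sum_{m=1}^Me^v(\bh_m)+\Lambda^L\sum_{m=1}^MH(f_m|\by_m).\label{eq:three}
\end{align}
By Fano's inequality, $\E[H(f_m|\by_m)]\le1+P_eD$.

To bound the middle term, define
\[
\xi^v(\bh)=\mathbf 1\{\|\bh\|_\infty\le\Gamma\}\,\min\Big\{1,\frac{e^v(\bh)}{2\ell n}\Big\}.
\]
By property 2 and \eqref{eq:cap},
\begin{equation}\label{eq:split}
e^v(\bh)\le2\ell n\,\xi^v(\bh)+\mathbf 1\{\|\bh\|_\infty>\Gamma\}\,\frac n2\log(1+P\|\bh\|^2)+\eps .
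\end{equation}

Given $\hat\bH$, and for each fixed $v$, the variables $\xi^v(\bh_m)$, $m\in[M]$, are independent and lie in $[0,1]$. By property 3, their means are at most $\mu=L2^{-T}+O(\eps/n)$. For $s>0$, convexity gives $\E[\exp(s\,\xi^v(\bh_m))]\le\exp(\mu\exp(s))$. By Jensen's inequality, still conditionally on $\hat\bH$,
\[
s\,\E\Big[\max_v\sum_m\xi^v(\bh_m)\Big]
\le\ln\sum_v\E\Big[\exp\Big(s\sum_m\xi^v(\bh_m)\Big)\Big]
\le B\ln2+M\mu\exp(s).
\]
Take $s=\frac T2\ln2$. Since $LM2^{-T/2}\le1$, we obtain
\begin{equation}\label{eq:max}
\E\Big[\max_v\sum_m\xi^v(\bh_m)\Big]\le\frac{2B+3}{T}+O(\eps/n).
\end{equation}

The second term of \eqref{eq:split} does not involve $v$, and each $\bh_m$ is unconditionally standard normal. Thus $\Pr(\|\bh_m\|_\infty>\Gamma)\le2L\exp(-2\ell)$. Also,
\[
\log(1+P\|\bh_m\|^2)\le\log(1+LP)+\log\big(1+\|\bh_m\|^2/L\big)\le\ell+2\|\bh_m\|^2/L ,
\]
whose root mean square is at most $\ell+2\sqrt3\le5\ell$. By Cauchy--Schwarz, the expected sum over $m$ of the second term of \eqref{eq:split} is at most
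\[
M\sqrt{2L}\,\exp(-\ell)\cdot\frac{5\ell n}{2}\le4\ell n .
\]

Combining these estimates with \eqref{eq:three},
\begin{equation}\label{eq:finite}
\frac1n\E\big[H(f_1,\dots,f_M)\big]\le\frac{c_1T\ell^3}{p}+\frac{2\ell(2B+3)}{T}+4\ell
+O\Big(\frac D{n\Lambda}\Big)+\frac{M\Lambda^L(1+P_eD)}{n}.
\end{equation}
Recall that $D=O(n)$ and $P_e\to0$. Letting $n\to\infty$ and then $\Lambda\to\infty$ removes the last two terms. Finally, take
\[
T=2\ell+\big\lceil\sqrt{Bp}/\ell\big\rceil .
\]
The first term is then at most $c_1(3\ell^4/p+\ell^2\sqrt{B/p})$, and the second is at most $4\ell^2\sqrt{B/p}+3$. This proves \eqref{eq:main}.
\end{proof}

\section{Conclusions}

The degeneration of CF in large systems is an information-theoretic limitation. When the users lack current channel knowledge, whatever the relays can decode is essentially contained in one fixed part of the messages, whose rate is polylogarithmic in the size of the system. Neither better codes, nor more general functions, nor scheduling can produce the multiplexing gain of the relay array. A large system that needs this gain must forward noisy observations, combine observations before decoding, or supply the users with far more channel knowledge than a schedule.

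Several questions remain. The exponent of the logarithm in Corollary \ref{cor:scaling} lies between $1$ and $4$, and we have not optimized the constant in Theorem \ref{thm:main}. The proof does not cover perfect transmitter knowledge, or knowledge corrupted by a small additive error in every coefficient. It also treats each fading block separately. Extending the bound to any of these settings would require a further idea.

\appendices

\section{Proof of Lemma \ref{lem:budget}}\label{app:budget}

Call $S\subseteq[L]$ \emph{$q$-random} if it contains each user independently with probability $q$. For such an $S$, with i.i.d.\ $\mathcal N(0,1)$ gains, define
\[
b(\delta,q,s)=\sum_{j=1}^L\E\Big[I\big(w_j;\,\delta\bx_j+\by_{S\setminus\{j\}}+s\bz\big)\Big].
\]

\emph{A random coefficient.} Since the messages are independent,
\[
\sum_{j\in S}I(w_j;\by_S+s\bz)\le I(w_S;\by_S+s\bz)\le\frac n2\log\Big(1+\frac P{s^2}\sum_{l\in S}h_l^2\Big).
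\]
The event $j\in S$ has probability $q$ and is independent of $S\setminus\{j\}$ and of the gains. The left side therefore has expectation $q\,\E[b(g,q,s)]$, where $g\sim\mathcal N(0,1)$. By Jensen's inequality,
\begin{equation}\label{eq:generic}
\E[b(g,q,s)]\le\frac n{2q}\log\Big(1+\frac{qLP}{s^2}\Big).
\end{equation}

\emph{A fixed coefficient.} Given $\delta$, let $k=2\max\{1,\lceil|\delta|\rceil\}$, so that $k^2\le8(1+\delta^2)$. Let $\gamma$ be uniform on $[-\frac12,\frac12]$, and put
\[
g_u=\delta/k+(-1)^u\gamma,\qquad u\in[k].
\]
Then $\sum_ug_u=\delta$. Each $g_u$ lies in $[-1,1]$ and has density at most $1$. Its density is thus at most $5$ times the standard normal density.

Split $S$ into parts $S_1,\dots,S_k$ by sending each member to a uniformly chosen part. Each part is $(q/k)$-random. For fixed $\gamma$, parts and gains, the $k$ observations
\[
g_u\bx_j+\by_{S_u\setminus\{j\}}+\frac s{\sqrt k}\,\bz_u
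\]
are conditionally independent given $w_j$. Their sum has the same joint law with $w_j$ as $\delta\bx_j+\by_{S\setminus\{j\}}+s\bz$. The information in the sum is therefore at most the sum of the $k$ individual informations. Using \eqref{eq:generic},
\begin{equation}\label{eq:fixed}
b(\delta,q,s)\le\sum_{u=1}^k\E\Big[b\Big(g_u,\frac qk,\frac s{\sqrt k}\Big)\Big]
\le\frac{5k^2n}{2q}\log\Big(1+\frac{qLP}{s^2}\Big).
\end{equation}

\emph{The assignment.} Place each user independently and uniformly in one of the $6T(\ell+1)$ blocks. The redrawn members of a given block form a $q$-random set with i.i.d.\ $\mathcal N(0,1)$ gains, where
\[
q=\frac p{6T(\ell+1)}\le\sigma^2 .
\]
Hence \eqref{eq:fixed} gives $b(\delta_i,q,\sigma)\le20(1+\delta_i^2)\,n\ell/q$.

For fixed blocks and gains, the probes \eqref{eq:probes} are conditionally independent given $w_j$. Averaging over the assignment,
\[
\E\Big[\sum_jI(w_j;O_j)\Big]\le3\sum_{i=0}^\ell b(\delta_i,q,\sigma)+\frac{Ln}2\log\Big(1+\frac{\eta^2P}{\sigma^2}\Big).
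\]
Since $\delta_\ell^2=4\Gamma^2=16\ell$, we have
\[
3\sum_{i=0}^\ell(1+\delta_i^2)\le3(\ell+1)+64\ell\le70\ell .
\]
The first term is thus at most $1400\,n\ell^2/q\le16800\,nT\ell^3/p$. Since $\eta^2=16\ell\,4^{-\ell}$ and $LP\le2^\ell$, the second is at most $16\ell(\ell+3)2^{-\ell}n\le40n$. Some assignment does at least as well as the average, which proves the lemma with $c_0=17000$. \hfill$\square$

\section{Proof of Proposition \ref{prop:bench}}\label{app:bench}

For the lower bound, give each user $\lfloor n/L\rfloor$ channel uses of its own. In them it uses power $LP$ and a Gaussian code of rate just below $\frac12\log(1+LP/4)$. Relay $1$ decodes the messages of all users with $|h_{1l}|\ge\frac12$, an event of probability greater than $0.6$ for each user.

For the upper bound, Fano's inequality gives $\E[H(f_m)]\le\E[I(w;\by_m)]+o(n)$. Moreover, $\E[I(w;\by_m)]\le\frac n2\log(1+LP)$ by the Gaussian capacity bound and Jensen's inequality.

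Finally, let $M=L$. By Gram--Schmidt orthogonalization, $\det(\bH\bH^T)$ is a product of independent $\chi^2_1,\dots,\chi^2_L$ variables. We have $\E[\ln\chi^2_k]-\ln k=\psi(k/2)-\ln(k/2)$, where $\psi$ is the digamma function. This difference increases with $k$ and exceeds $-1.28$ at $k=1$. Hence
\[
\E[\ln\det(\bH\bH^T)]\ge\ln L!-1.28L\ge L\ln(L/10),
\]
and the claim follows from $\det(\mathbf I+P\bH\bH^T)\ge P^L\det(\bH\bH^T)$. \hfill$\square$

\end{document}
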